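\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of systems of imprimitivity]{Uniqueness of systems of imprimitivity for wreath products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a field, and let $G$ be the wreath product of a nontrivial irreducible primitive group $H \leq \GL_d(\F)$ with a transitive group $K \leq S_k$, where $k>1$. Korhonen and Li proved that $G$ has only one nonrefinable system of imprimitivity, unless $d=1$, $|H|=2$, and $K$ preserves a partition into pairs. We give a short proof from the definitions, with no induction and no counting. The exceptional case is read off from a single relation $gz=-hz$, where $g$ and $h$ lie in different factors of the base group. The same argument determines the nonrefinable systems when $H$ is imprimitive.
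\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be any field, let $V=\F^n$, and let $G \leq \GL(V)$ be irreducible. A \emph{system of imprimitivity} for $G$ is a set $\Sigma$ of at least two nonzero subspaces which are permuted by $G$ and have direct sum $V$. If there is no such set, $G$ is \emph{primitive}. One system \emph{refines} another if each member of the first lies in a member of the second. Equivalently, each member of the second is a sum of members of the first. A system is \emph{nonrefinable} if no other system refines it.

An irreducible group may have several nonrefinable systems, even of different sizes \cite[Example 2.1]{KL}. For wreath products, the question of uniqueness was settled by Korhonen and Li \cite[Theorem 1.1]{KL}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Korhonen--Li]\label{thm:main}
Let $H \leq \GL_d(\F)$ be nontrivial, irreducible and primitive, let $K \leq S_k$ be transitive with $k>1$, and put $n=dk$. The irreducible group $G = H \wr K \leq \GL_n(\F)$ has exactly one nonrefinable system of imprimitivity, unless
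\begin{equation}\label{eq:exception}
d=1, \qquad |H|=2, \qquad n=k \text{ is even}, \qquad K \leq C_2 \wr S_{n/2}.
\end{equation}
If \eqref{eq:exception} holds, it has more than one.
\end{theorem}

Here $K \leq C_2 \wr S_{n/2}$ means that $K$ preserves some partition of $\{1,\ldots,n\}$ into pairs.

The only earlier proof of the full statement known to us is the one in \cite{KL}. It takes a nonzero vector lying in a member of a second system and involving the least possible number $s$ of the defining summands. It then shows that the orbit of this member under the base group has length $r$ with $2^{s-1} \leq r \leq s$. The upper bound \cite[Lemma 3.2]{KL} is the hard step, and needs an induction with two further minimal choices. Our proof uses neither bound. If $z$ lies in a member of the second system and $g$ lies in one factor of the base group, then $gz-z$ has at most two nonzero components in that system, and the other factors must permute them. This observation leads directly to the exceptional case.

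Cases with $d=1$ have been studied for reflection groups, see \cite[Lemma 2.7]{Cohen}. They also occur in number theory. For $\F=\mathbb{C}$, $d=1$ and $H$ finite of order at least $3$, uniqueness among systems of \emph{lines} underlies a theorem of de Smit \cite[Theorem 10.1]{CSLMS}, and Solomatin \cite[Section 2]{Solomatin} has recently treated this case by Clifford theory. We use none of these results. The steps that we do share with earlier proofs are listed in Remark \ref{rem:credit}.

Section \ref{sec:examples} recalls the additional systems that exist under \eqref{eq:exception}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:applications} applies the argument to imprimitive $H$.

\section{Examples of nonuniqueness}\label{sec:examples}

The following construction, taken from \cite[Remark 3.3]{KL}, proves the last assertion of Theorem \ref{thm:main}.

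\begin{example}\label{ex:pairs}
Assume \eqref{eq:exception}. Then $\operatorname{char}\F \neq 2$ and $H=\{\pm1\}$, so $G$ is generated by the sign changes of the standard basis $e_1,\ldots,e_n$ and the permutations of this basis given by $K$. Let $P$ be a $K$-invariant partition of $\{1,\ldots,n\}$ into pairs, and let $\lambda \in \F$ satisfy $\lambda^2=\pm1$; for instance, $\lambda=1$. For $\{a,b\} \in P$ we have
$$\langle e_a,e_b\rangle = \langle e_a+\lambda e_b\rangle \oplus \langle e_a-\lambda e_b\rangle.$$
This pair of lines is preserved by sign changes. It is also unchanged when $a$ and $b$ are interchanged, because $\lambda^{-1}=\pm\lambda$. Hence the $n$ lines so obtained form a system of imprimitivity $\Sigma(P,\lambda)$ for $G$. It differs from $\{\langle e_1\rangle,\ldots,\langle e_n\rangle\}$, and both systems are nonrefinable since they consist of lines.
\end{example}

\section{Systems of imprimitivity}\label{sec:proof}

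Let $G=H\wr K$ be as in Theorem \ref{thm:main}, with defining system $\Gamma=\{W_1,\ldots,W_k\}$ and base group $M=H_1\times\cdots\times H_k$. Thus $H_j$ acts as $H$ on $W_j$, and trivially on the other members of $\Gamma$. Write $v_j$ for the component of $v\in V$ in $W_j$, so that
\begin{equation}\label{eq:difference}
gv-v = gv_j-v_j \in W_j \qquad \text{for all } g \in H_j.
\end{equation}
We begin with a standard fact.

\begin{lemma}\label{lem:standard}
Let $v \in V$ with $v_j \neq 0$. Then $gv\neq v$ for some $g \in H_j$, and every $H_j$-invariant subspace $U$ containing $v$ contains $W_j$.
\end{lemma}

\begin{proof}
Being nontrivial and irreducible, $H$ fixes no nonzero vector, so $g$ exists. By \eqref{eq:difference}, the $H_j$-invariant subspace $U\cap W_j$ contains $gv-v \neq 0$, so it equals $W_j$.
\end{proof}

In particular, a nonzero $G$-invariant subspace contains some $W_j$, and hence all of them since $K$ is transitive. So $G$ is indeed irreducible. It follows that $G$ is transitive on each of its systems of imprimitivity, since the sum of an orbit is $G$-invariant.

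The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $\Sigma$ be a system of imprimitivity for $G$. Suppose that $Z\in\Sigma$ and $h\in H_i$ satisfy $hZ\neq Z$ and $Z\not\subseteq W_i$. Then $d=1$, $|H|=2$, and $Z=\langle z_i+z_j\rangle$ for some $j\neq i$ and nonzero vectors $z_i\in W_i$, $z_j\in W_j$.
\end{lemma}

\begin{proof}
Since $Z\cap hZ=0$, no nonzero vector of $Z$ is fixed by $h$. Choose $z\in Z$ and $j\neq i$ with $z_j\neq0$. Let $g$ be any element of $H_j$ with $gz\neq z$; there is one by Lemma \ref{lem:standard}.

The nonzero vector $gz-z$ lies in $W_j$, so it is fixed by $h$, and therefore it is not in $Z$. Thus $gZ\neq Z$, and the nonzero components of $gz-z$ with respect to $\Sigma$ are $gz$ and $-z$. As $h$ permutes $\Sigma$ and fixes $gz-z$, it permutes these two components. It does not fix $-z$, so
$$gz=-hz.$$
Taking components with respect to $\Gamma$, we get
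$$gz_j=-z_j, \qquad\qquad z_t=-z_t \quad \text{for all } t\neq i,j.$$
Since $gz_j\neq z_j$, we have $\operatorname{char}\F\neq2$. Hence $z=z_i+z_j$, and $z_i\neq0$ because $hz\neq z$.

We have also shown that every element of $H_j$ either fixes or negates $z_j$. By irreducibility $W_j=\langle z_j\rangle$, so $d=1$ and $H=\{\pm1\}$. Finally, $\bigoplus_{t\neq i}W_t$ is now a hyperplane fixed pointwise by $h$. It meets $Z$ trivially, so $Z=\langle z\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A refinement of $\Gamma$ decomposes each $W_j$ into summands permuted by $H_j$. As $H$ is primitive, $\Gamma$ is therefore nonrefinable. By Example \ref{ex:pairs}, it remains to deduce \eqref{eq:exception} from the existence of a second nonrefinable system $\Sigma$. We use only the fact that neither of $\Gamma$ and $\Sigma$ refines the other.

No member of $\Sigma$ lies in a member of $\Gamma$. Otherwise all of them would, by transitivity, and $\Sigma$ would refine $\Gamma$. Also, $M$ does not stabilize every member of $\Sigma$. Otherwise, by Lemma \ref{lem:standard}, each $W_j$ would lie in any member of $\Sigma$ with nonzero projection to $W_j$, and $\Gamma$ would refine $\Sigma$.

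So some element of some $H_i$ moves a member $Z$ of $\Sigma$, and Lemma \ref{lem:key} gives $d=1$, $|H|=2$ and $Z=\langle z_i+z_j\rangle$. The $M$-orbit of $Z$ consists of the two lines $\langle z_i\pm z_j\rangle$, whose sum is $W_i\oplus W_j$. Since $M$ is normal in $G$, the $M$-orbits on $\Sigma$ are the $G$-translates of this one. Hence $V$ is the direct sum of the distinct $G$-translates of $W_i\oplus W_j$. In other words, the images of $\{i,j\}$ under $K$ partition $\{1,\ldots,k\}$, and \eqref{eq:exception} holds.
\end{proof}

\begin{remark}\label{rem:credit}
That one factor of $M$ preserves the set of summands supporting a vector of another factor's module is used, for vectors of minimal support, in the proof of \cite[Lemma 3.2]{KL}. The simplification here comes from applying this to $gz-z$. The passage from an orbit $\{\pm z_j\}$ to $d=1$, and the closing argument with $M$-orbits, follow \cite{KL}. So does the use of a fixed hyperplane, which Korhonen and Li adapt from Shephard and Todd \cite[p.~276]{ST}.
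\end{remark}

\begin{remark}\label{rem:all}
The proof also recovers the list of exceptional systems in \cite[Remark 3.3]{KL}. Let $P$ be the partition just found, and write $Z=\langle e_i+\lambda e_j\rangle$. An element of $K$ sending $i$ to $j$ preserves $P$, so it sends $j$ to $i$. Thus $\langle e_j+\lambda e_i\rangle$ is a member of $\Sigma$ inside $W_i\oplus W_j$, and must be one of $\langle e_i\pm\lambda e_j\rangle$. This gives $\lambda^2=\pm1$. Then $\Sigma=\Sigma(P,\lambda)$, since each is the $G$-orbit of $Z$.
\end{remark}

\section{Applications}\label{sec:applications}

For a wreath product of transitive permutation groups in its imprimitive action, every invariant partition refines or is refined by the defining one; see for example \cite[Proposition 2.12]{ACS}. In Section \ref{sec:proof}, the primitivity of $H$ served only to show that $\Gamma$ is nonrefinable. We therefore obtain a linear analogue.

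\begin{corollary}\label{cor:comparable}
Let $H\leq\GL_d(\F)$ be nontrivial and irreducible, and let $K\leq S_k$ be transitive with $k>1$. Unless \eqref{eq:exception} holds, every system of imprimitivity for $H\wr K$ refines or is refined by the defining system $\Gamma$.
\end{corollary}

\begin{proof}
Both lemmas, and the last two paragraphs of the proof of Theorem \ref{thm:main}, apply without change.
\end{proof}

\begin{corollary}
Let $H\leq\GL_d(\F)$ be irreducible and imprimitive, and let $K\leq S_k$ be transitive with $k>1$. Copying a system for $H$ into each $W_j$ gives a bijection from the nonrefinable systems of imprimitivity for $H$ to those for $H\wr K$.
\end{corollary}

\begin{proof}
A proper refinement of $\Gamma$ induces a system for $H$ on each $W_j$. These systems are copies of one another, because $K$ permutes the coordinates of $V=(\F^d)^k$ transitively. So copying is a bijection from the systems for $H$ to the proper refinements of $\Gamma$, and it respects refinement in both directions. As $H$ is imprimitive, we have $d>1$ and $\Gamma$ has a proper refinement. By Corollary \ref{cor:comparable}, every nonrefinable system for $H\wr K$ is then a proper refinement of $\Gamma$, and the result follows.
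\end{proof}

\end{document}
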